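\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{A short proof of the error bounds for ERM in phase recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Lecu\'e and Mendelson on empirical risk minimization over a set $T\subset\R^n$, given noisy subgaussian measurements $y_i=\inr{a_i,x_0}^2+w_i$.

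The proof rests on one observation: after multiplication by the indicator of a single likely event, the product processes that occur in the problem have subgaussian increments. Talagrand's comparison theorem then applies to them directly. The argument also removes the factor $\sqrt{\log N}$ from the error rates, and it corrects the original statement in one range of small signal and small noise.
\end{abstract}

\section{Introduction}

In phase retrieval, a signal $x_0$ that lies in a known set $T\subset\R^n$ has to be estimated from a sample $(a_i,y_i)_{i=1}^N$, where
\[
y_i=\inr{a_i,x_0}^2+w_i .
\]
The data determine $x_0$ at best up to its sign. Lecu\'e and Mendelson \cite{LM} showed that the accuracy of least squares in this problem is governed by gaussian mean-widths associated with $T$. The purpose of this article is to give a simpler proof of their results.

The setting is that of \cite{LM}. The $a_i$ are independent copies of an isotropic, $L$-subgaussian vector $a$. This means that $\E\inr{a,t}^2=\|t\|_2^2$ and $Pr(|\inr{a,t}|\geq Lu\|t\|_2)\leq 2\exp(-u^2/2)$ for all $t\neq0$ and $u\geq1$. The $w_i$ are independent copies of a centred variable $w$, independent of the $a_i$, and
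\[
\sigma=\|w\|_{\psi_2}=\inf\{c>0:\E\exp(w^2/c^2)\leq2\}
\]
is finite. We take $\sigma>0$; the noise-free case is covered by Remark \ref{rem:noise-free}.

Empirical risk minimization (ERM) selects a minimizer in $T$ of the excess empirical risk
\[
P_N\cL_x=\frac1N\sum_{i=1}^N\Big(\big(\inr{a_i,x}^2-y_i\big)^2-\big(\inr{a_i,x_0}^2-y_i\big)^2\Big).
\]
Below, $\hat x$ is any point of $T$ with $P_N\cL_{\hat x}\leq0$, and the bounds hold for all such points at once. The one further hypothesis, also made in \cite{EM,LM}, is the following.

\begin{Assumption}\label{ass:small-ball}
For some $\kappa_0>0$ and all unit vectors $u,v$, $\ \E|\inr{a,u}\inr{a,v}|\geq\kappa_0$.
\end{Assumption}

\begin{Definition}
The gaussian mean-width of $V\subset\R^m$ is $\ell(V)=\E\sup_{t\in V}|\inr{G,t}|$, where $G$ is a standard gaussian vector; $\ell(\emptyset)=0$.
\end{Definition}

The first theorem applies to every $T$. For $R\geq0$, let
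\[
T_{\pm,R}=\Big\{\frac{t\pm s}{\|t\pm s\|_2}\ :\ s,t\in T,\ \ \|t-s\|_2\|t+s\|_2>R\Big\},
\]
put $E_R=\max\{\ell(T_{+,R}),\ell(T_{-,R})\}$, and define
\[
r_0(Q)=\inf\{r>0:E_r\leq Q\sqrt N\},\qquad r_2(\gamma)=\inf\{r>0:E_r\leq\gamma r\sqrt N\}.
\]

\vskip0.4cm
\noindent{\bf Theorem A.} There is a constant $c_0>0$, depending only on $L$ and $\kappa_0$, with the following property. Let $0<Q\leq c_0$ and $0<\gamma\leq c_0/\sigma$, and set $R=\max\{r_0(Q),r_2(\gamma)\}$. With probability at least $1-2\exp(-E_R^2)$,
\[
\|\hat x-x_0\|_2\|\hat x+x_0\|_2\leq R .
\]
\vskip0.3cm

Theorem A of \cite{LM} follows on taking $\gamma=c_0/(2\sigma\sqrt{\log N})$, or $\gamma=c_0/(2\|w\|_\infty)$ for bounded noise. Both choices are admissible, because $\sqrt{\log N}\geq1/2$ for $N\geq2$ and $\sigma\leq2\|w\|_\infty$. The choice $\gamma=c_0/\sigma$ gives a bound with no logarithm.

The main result of \cite{LM} concerns convex, centrally symmetric sets. For these, the error depends on $\|x_0\|_2$ and on three localized parameters.

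\begin{Definition}
With $B_2^n$ denoting the Euclidean unit ball, set
\begin{align*}
r_N^*(Q)&=\inf\{s>0:\ell(T\cap sB_2^n)\leq Qs\sqrt N\},\\
s_N^*(\eta)&=\inf\{s>0:\ell(T\cap sB_2^n)\leq\eta s^2\sqrt N\},\\
v_N^*(\zeta)&=\inf\{s>0:\ell(T\cap sB_2^n)\leq\zeta s^3\sqrt N\}.
\end{align*}
\end{Definition}

\vskip0.2cm
\noindent{\bf Theorem B.} Let $T$ be convex and centrally symmetric, and let $c_0$ be as in Theorem A. Let $0<Q\leq c_0$, $0<\zeta\leq c_0/\sigma$ and $\eta=\zeta\|x_0\|_2$, and set
\[
r=\max\big\{r_N^*(Q),\ \min\{s_N^*(\eta),v_N^*(\zeta)\}\big\},\qquad R=r\max\{r,\|x_0\|_2\}.
\]
With probability at least $1-2\exp(-c_0^2N\min\{1,R^2/\sigma^2\})$,
\[
\min\{\|\hat x-x_0\|_2,\|\hat x+x_0\|_2\}\leq2r .
\]
\vskip0.3cm

Taking $\zeta=c_0/\sigma$ removes the factor $\sqrt{\log N}$, as the authors of \cite{LM} expected to be possible. Keeping that factor gives their formulation, with a better probability estimate.

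\begin{Corollary}\label{cor:LM}
For every $\beta>1$ there is a constant $Q=Q(L,\kappa_0,\beta)>0$ with the following property. Let $T$ be convex and centrally symmetric and let $N\geq2$. Set $\tau=\sigma\sqrt{\log N}$, $\zeta=Q/\tau$ and $\eta=Q\|x_0\|_2/\tau$, and write $r^*=r_N^*(Q)$, $s^*=s_N^*(\eta)$ and $v^*=v_N^*(\zeta)$. With probability at least $1-2N^{-\beta}$:
\begin{description}
\item{1.} For any value of $\|x_0\|_2$,
\[
\min\{\|\hat x-x_0\|_2,\|\hat x+x_0\|_2\}\leq
\begin{cases}2s^*&\mbox{if }\ \tau\geq\|x_0\|_2\,r^*,\\ 2r^*&\mbox{if }\ \tau\leq\|x_0\|_2\,r^*.\end{cases}
\]
\item{2.} If $\|x_0\|_2\leq v^*$, then
\[
\max\{\|\hat x-x_0\|_2,\|\hat x+x_0\|_2\}\leq
\begin{cases}4v^*&\mbox{if }\ \tau\geq(r^*)^2,\\ 4r^*&\mbox{if }\ \tau\leq(r^*)^2,\end{cases}
\]
and the second case occurs whenever $\tau\leq\|x_0\|_2\,r^*$.
\end{description}
\end{Corollary}

The corollary is Theorem B of \cite{LM}, whose arXiv version we follow, with two misprints and one error corrected. The threshold for $\|x_0\|_2$ is printed there as $v_N^*(c_2)$, while the proof uses $v_N^*(\zeta)$. The last sentence of that theorem repeats the high-noise condition where the reverse inequality is meant. The error is that a bound of order $v^*$ is claimed in part 2 also when $\|x_0\|_2r^*\leq\tau<(r^*)^2$. The proof of that case is omitted in \cite{LM}, and Section \ref{sec:ball} shows that the claim is false. All the other assertions of that theorem are contained in the corollary. The minimax lower bounds of \cite{LM} are a separate matter and are not revisited here.

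\vskip0.3cm
The original proof imports two chaining theorems, one on product processes and one on the largest coordinates of $(\inr{a_i,t})_{i=1}^N$. It then decomposes these vectors by monotone rearrangement, proves an empirical Paley--Zygmund inequality, and treats the noise by symmetrization and contraction. General bounds for quadratic and product processes were later given by Dirksen \cite{Dir} and Mendelson \cite{Men}, again by dedicated chaining arguments. Least squares phase retrieval has been studied further by Chen and Ng \cite{CN} and by Huang, Li and Needell \cite{HLN}. The latter obtain rates with no logarithmic loss for the unconstrained problem, even with heavy-tailed noise, from multiplier inequalities and the small-ball method, and they also treat sparse signals. We are not aware of such a bound for an arbitrary $T$.

Here, both terms of the excess risk are handled by a single estimate, Theorem \ref{thm:product}, which is proved in full. Apart from elementary facts on the $\psi_2$ norm, the only result we quote is Talagrand's comparison theorem. The earlier proof relies on the same majorizing measures theory to pass to gaussian widths.

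The closest work in method is that of Liaw, Mehrabian, Plan and Vershynin \cite{LMPV}, who follow Schechtman \cite{Sch}; see \cite{JLPY} for a weighted version. They show that $\|Ax\|_2-\sqrt N\|x\|_2$ has subgaussian increments, where $A$ has rows $a_i$, and then apply the comparison theorem. We use the same strategy, but for arbitrary Lipschitz functions of $\inr{a_i,u}\inr{a_i,v}$. Restricting to an event on which empirical norms are bounded is also a known device. Abdalla and Vershynin \cite{AV}, for instance, combine it with chaining and order statistics. What replaces those steps here is Lemma \ref{lem:scalar}, a one-variable inequality in the spirit of the self-normalized bounds of \cite{BT,Del}.

\section{Preliminaries}

We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$, and use a subscript when $C$ depends on a parameter. The following facts are elementary \cite[Sections 2.5 and 2.6]{Ver}. One has $\|X\|_{L_4}\lesssim\|X\|_{\psi_2}$ and $Pr(|X|>t)\leq2\exp(-t^2/\|X\|_{\psi_2}^2)$. Conversely, if $Pr(|X|>t)\leq2\exp(-t^2/M^2)$ for all $t>0$, then $\|X\|_{\psi_2}\lesssim M$. In particular, $\|\inr{a,t}\|_{\psi_2}\leq K\|t\|_2$ for a constant $K=K(L)$. Finally, independent centred variables satisfy
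\begin{equation}\label{eq:sum}
\Big\|\sum_iX_i\Big\|_{\psi_2}^2\lesssim\sum_i\|X_i\|_{\psi_2}^2 .
\end{equation}

\subsection{Empirical and subgaussian processes}

We use the comparison theorem in its tail form; see \cite[Theorem 4.1]{LMPV}, or \cite[Theorems 8.5.5 and 8.6.1]{Ver}. The process need not be centred.

\begin{Theorem}\label{thm:talagrand}\cite{Tal}
Let $V\subset\R^m$ be a bounded set containing $0$. Let $(Z_t)_{t\in V}$ be a process with continuous paths such that $Z_0=0$ and $\|Z_s-Z_t\|_{\psi_2}\leq M\|s-t\|_2$ for all $s,t\in V$. For every $k>0$, with probability at least $1-2e^{-k^2}$,
\[
\sup_{t\in V}|Z_t|\lesssim M\Big(\ell(V)+k\sup_{t\in V}\|t\|_2\Big).
\]
\end{Theorem}

It will be applied to $V=U\times W$, where $U$ and $W$ are subsets of Euclidean unit balls and contain $0$. By the triangle inequality, it is enough to check the increment condition in each variable separately. Since $\ell(U\times W)\leq\ell(U)+\ell(W)$, the conclusion reads
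\begin{equation}\label{eq:two}
\sup_{u\in U,\,v\in W}|Z_{u,v}|\lesssim M\big(\ell(U)+\ell(W)+k\big).
\end{equation}

A product of two subgaussian variables is only subexponential. The next lemma shows that a subgaussian estimate survives if the square of one factor is subtracted in the exponent. No independence is assumed.

\begin{Lemma}\label{lem:scalar}
Suppose that $|\xi|\leq|HY|$, where $\|H\|_{\psi_2}\leq K$ and $Y\in L_4$. For every $\lambda\in\R$,
\[
\E\exp\big(\lambda(\xi-\E\xi)-K^2\lambda^2Y^2\big)\leq\exp\big(6K^2\lambda^2\|Y\|_{L_4}^2\big).
\]
\end{Lemma}

\proof
Put $h=H^2/4K^2$, so that $\E e^{4h}\leq2$ and $\lambda\xi\leq|H||\lambda Y|\leq h+K^2\lambda^2Y^2$. Then
\[
\exp(\lambda\xi-K^2\lambda^2Y^2)\leq1+\lambda\xi+\lambda^2\xi^2e^h .
\]
Indeed, if $\lambda\xi\leq1$ this follows from $e^t\leq1+t+t^2$, valid for $t\leq1$. If $\lambda\xi>1$, the left-hand side is at most $e^h\leq\lambda^2\xi^2e^h$.

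Next, $\xi^2e^h\leq4K^2Y^2he^h\leq4K^2Y^2e^{2h}$, and so $\E\xi^2e^h\leq6K^2\|Y\|_{L_4}^2$ by the Cauchy--Schwarz inequality. Take expectations in the display and use $1+t\leq e^t$.
\endproof

\begin{Theorem}\label{thm:product}
Let $W\subset B_2^n$ and $k>0$ satisfy $\ell(W)\leq k$. For $i\leq N$, let $\phi_i:\R\to\R$ be Lipschitz with constant $b_i$, and set
\[
Z_{u,v}=\sum_{i=1}^N\Big(\phi_i\big(\inr{a_i,u}\inr{a_i,v}\big)-\E\phi_i\big(\inr{a_i,u}\inr{a_i,v}\big)\Big).
\]
With probability at least $1-4e^{-k^2}$,
\[
\sup_{u,v\in W}|Z_{u,v}|\lesssim_Lk\big(\|b\|_2+k\|b\|_\infty\big).
\]
\end{Theorem}

\proof
We may assume that $0\in W$ and, by homogeneity, that $\|b\|_\infty=1$. Multiplying the $a_i$ by independent random signs does not change $Z$, so we may also assume that they are centred. Put $B=\|b\|_2+k$.

We first choose the event, by the usual proof of Chevet's inequality (cf.\ \cite[Section 8.7]{Ver}). The ellipsoid $U=\{(b_it_i)_{i=1}^N:t\in B_2^N\}$ lies in $B_2^N$, and $\ell(U)\leq\|b\|_2$. The process $X_{\theta,v}=\sum_i\theta_i\inr{a_i,v}$ is bilinear, and $\|X_{\theta,v}\|_{\psi_2}\lesssim_L\|\theta\|_2\|v\|_2$ by \eqref{eq:sum}. Hence \eqref{eq:two} applies to it on $U\times W$, with $M$ depending only on $L$. Since $\sup_{\theta\in U}X_{\theta,v}^2=\sum_ib_i^2\inr{a_i,v}^2$, the event
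\[
\Omega=\Big\{\sup_{v\in W}\sum_{i=1}^Nb_i^2\inr{a_i,v}^2\leq C(L)B^2\Big\}
\]
has probability at least $1-2e^{-k^2}$ for a suitable $C(L)$.

Now fix $u,u',v\in W$ with $u\neq u'$. Set
\[
\xi_i=\frac{\phi_i(\inr{a_i,u}\inr{a_i,v})-\phi_i(\inr{a_i,u'}\inr{a_i,v})}{\|u-u'\|_2},\qquad
H_i=\frac{\inr{a_i,u-u'}}{\|u-u'\|_2},
\]
and $Y_i=b_i\inr{a_i,v}$. Then $|\xi_i|\leq|H_iY_i|$, $\|H_i\|_{\psi_2}\leq K$ and $\|Y_i\|_{L_4}\lesssim_Lb_i$. Consider
\[
S=\sum_{i=1}^N(\xi_i-\E\xi_i)=\frac{Z_{u,v}-Z_{u',v}}{\|u-u'\|_2}.
\]
On $\Omega$ one has $\sum_iY_i^2\leq C(L)B^2$. By independence and Lemma \ref{lem:scalar}, for every $\lambda\in\R$,
\[
\E\,\one_\Omega e^{\lambda S}\leq e^{C(L)K^2\lambda^2B^2}\prod_{i=1}^N\E\exp\big(\lambda(\xi_i-\E\xi_i)-K^2\lambda^2Y_i^2\big)\leq e^{C'\lambda^2B^2},
\]
where $C'$ depends only on $L$. Markov's inequality with $\lambda=\pm t/(2C'B^2)$ gives $Pr(|\one_\Omega S|>t)\leq2\exp(-t^2/4C'B^2)$ for all $t>0$. Therefore
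\[
\|\one_\Omega Z_{u,v}-\one_\Omega Z_{u',v}\|_{\psi_2}\lesssim_LB\|u-u'\|_2 .
\]

The process $\one_\Omega Z$ is symmetric in its two variables and vanishes at $(0,0)$. By \eqref{eq:two} on $W\times W$, its supremum is $\lesssim_LBk$ with probability at least $1-2e^{-k^2}$. It remains to intersect this event with $\Omega$.
\endproof

\subsection{Truncation of the noise}

Theorem \ref{thm:product} tolerates weights as large as $\sqrt N/k$ at no cost. The part of the noise above that level turns out to be small in $\ell_2$, and this is why no logarithm appears.

\begin{Lemma}\label{lem:noise}
Let $0<k\leq\sqrt N$. Put $w_i'=w_i\one_{\{|w_i|\leq\sigma\sqrt N/k\}}$ and $w_i''=w_i-w_i'$. With probability at least $1-4e^{-k^2}$,
\[
\|w'\|_2^2\leq2\sigma^2N,\qquad\|w''\|_2^2\leq10\sigma^2k^2,\qquad\Big|\sum_{i=1}^Nw_i\Big|\lesssim\sigma k\sqrt N .
\]
\end{Lemma}

\proof
Assume that $\sigma=1$. Then $\E\exp(\|w'\|_2^2)\leq2^N$. Also,
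\[
\E e^{(w_i'')^2/2}\leq1+e^{-N/2k^2}\,\E e^{w_i^2}\leq1+4k^2/N,
\]
and hence $\E\exp(\|w''\|_2^2/2)\leq e^{4k^2}$. By Markov's inequality, each of the first two bounds fails with probability at most $e^{-k^2}$. By \eqref{eq:sum}, the third fails with probability at most $2e^{-k^2}$.
\endproof

\section{Proof of Theorem A}

As in \cite{LM}, we show that points far from $\pm x_0$ have positive excess empirical risk. For $x\neq\pm x_0$, write
\[
\rho(x)=\|x-x_0\|_2\|x+x_0\|_2,\qquad u_x=\frac{x-x_0}{\|x-x_0\|_2},\qquad v_x=\frac{x+x_0}{\|x+x_0\|_2}.
\]
Theorems A and B both follow from the next statement, for different choices of $W$.

\begin{Theorem}\label{thm:exclusion}
There is a constant $c=c(L,\kappa_0)\in(0,1]$ with the following property. Let $R\geq0$ and $k=c\sqrt N\min\{1,R/\sigma\}$, and let $W\subset S^{n-1}$ satisfy $\ell(W)\leq k$. With probability at least $1-2e^{-k^2/4}$, one has $P_N\cL_x>0$ for every $x\in\R^n$ such that $\rho(x)>R$ and $u_x,v_x\in W$.
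\end{Theorem}

\proof
We may assume that $k>0$. For $u,v\in W$ let $p=(\inr{a_i,u}\inr{a_i,v})_{i=1}^N$. If $u=u_x$ and $v=v_x$, then $\inr{a_i,x}^2-y_i=\rho(x)p_i-w_i$, and so
\begin{equation}\label{eq:excess}
NP_N\cL_x=\rho(x)^2\|p\|_2^2-2\rho(x)\sum_{i=1}^Nw_ip_i .
\end{equation}

For the first term, apply Theorem \ref{thm:product} with $\phi_i(t)=|t|$. By Assumption \ref{ass:small-ball}, with probability at least $1-4e^{-k^2}$, for all $u,v\in W$,
\[
\|p\|_1\geq\kappa_0N-C_1(L)k(\sqrt N+k)\geq\kappa_0N/2,
\]
provided that $c\leq\kappa_0/4C_1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\|p\|_2\geq\kappa_0\sqrt N/2 .
\end{equation}

For the second term, note that $m=\E p_i=\inr{u,v}$ lies in $[-1,1]$, and write
\[
\sum_{i=1}^Nw_ip_i=\sum_{i=1}^Nw_i'(p_i-m)+\sum_{i=1}^Nw_i''(p_i-m)+m\sum_{i=1}^Nw_i .
\]
Condition on a value of the noise in the event of Lemma \ref{lem:noise}, and apply Theorem \ref{thm:product} with $\phi_i(t)=w_i't$. Since $\|w'\|_2+k\|w'\|_\infty\leq3\sigma\sqrt N$, the first sum is $\lesssim_L\sigma k\sqrt N$ for all $u,v\in W$, with conditional probability at least $1-4e^{-k^2}$. The second sum is at most $\|w''\|_2(\|p\|_2+\sqrt N)\lesssim\sigma k(\|p\|_2+\sqrt N)$, and the last term is $\lesssim\sigma k\sqrt N$. Together with \eqref{eq:lower}, this gives
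\begin{equation}\label{eq:upper}
\sum_{i=1}^Nw_ip_i\leq C_2(L,\kappa_0)\,\sigma k\,\|p\|_2 .
\end{equation}

Insert \eqref{eq:lower} and \eqref{eq:upper} in \eqref{eq:excess}, and recall that $\sigma k\leq cR\sqrt N$:
\[
NP_N\cL_x\geq\rho(x)\|p\|_2\sqrt N\Big(\frac{\kappa_0}{2}\rho(x)-2C_2cR\Big).
\]
This is positive when $\rho(x)>R$ and $c\leq\kappa_0/4C_2$. The three events used fail with total probability at most $\min\{1,12e^{-k^2}\}\leq(12e^{-k^2})^{1/4}\leq2e^{-k^2/4}$.
\endproof

To prove Theorem A, set $c_0=c/2$; we may assume that $R$ is finite. As $E_s$ is non-increasing in $s$, one has $E_s\leq\sqrt N\min\{Q,\gamma s\}$ for every $s>R$. When $s\downarrow R$ the sets $T_{\pm,s}$ increase to $T_{\pm,R}$, so by monotone convergence the same bound holds for $s=R$. Hence $W=T_{+,R}\cup T_{-,R}$ satisfies
\[
\ell(W)\leq2E_R\leq c\sqrt N\min\{1,R/\sigma\}=k .
\]
If $x\in T$ and $\rho(x)>R$, then $u_x,v_x\in W$. By Theorem \ref{thm:exclusion}, no such $x$ can be $\hat x$, except with probability $2e^{-k^2/4}\leq2\exp(-E_R^2)$.
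\endproof

\begin{Remark}\label{rem:noise-free}
If $w=0$, then \eqref{eq:excess} and \eqref{eq:lower} alone prove Theorem \ref{thm:exclusion}, with $k=c\sqrt N$ for every $R\geq0$. The proofs of Theorems A and B then apply with $r_2$, $s_N^*$ and $v_N^*$ replaced by $0$, and the failure probability is at most $2\exp(-c_0^2N)$.
\end{Remark}

\section{Proof of Theorem B}

We may assume that $r$ is finite. For $s\geq0$ let
\[
W_s=\{t/\|t\|_2:\ t\in T,\ \|t\|_2>s\},
\]
and for $s>0$ let $\omega(s)=\ell(s^{-1}T\cap B_2^n)=\ell(T\cap sB_2^n)/s$. Since $T$ is convex and contains $0$, the function $\omega$ is non-increasing and $W_s\subset s^{-1}T\cap B_2^n$. The conditions that define $r_N^*(Q)$, $s_N^*(\eta)$ and $v_N^*(\zeta)$ are, respectively,
\begin{equation}\label{eq:conditions}
\omega(s)\leq Q\sqrt N,\qquad\omega(s)\leq\zeta\|x_0\|_2\,s\sqrt N,\qquad\omega(s)\leq\zeta s^2\sqrt N,
\end{equation}
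and each holds for all $s$ above the corresponding fixed point. Thus, for $s>r$,
\[
\ell(W_s)\leq\omega(s)\leq\sqrt N\min\big\{Q,\ \zeta s\max\{s,\|x_0\|_2\}\big\}.
\]
Letting $s\downarrow r$ and using monotone convergence,
\begin{equation}\label{eq:width}
\ell(W_r)\leq\sqrt N\min\{Q,\zeta R\}\leq c\sqrt N\min\{1,R/\sigma\}.
\end{equation}

Let $x\in T$ and suppose that $\delta=\min\{\|x-x_0\|_2,\|x+x_0\|_2\}>2r$. Both points $(x\pm x_0)/2$ belong to $T$ and have norm larger than $r$, so $u_x,v_x\in W_r$. The larger of the two norms $\|x\pm x_0\|_2$ is at least $\delta$, and by the triangle inequality it is at least $\|x_0\|_2$. Therefore
\begin{equation}\label{eq:geometry}
\rho(x)\geq\delta\max\{\delta,\|x_0\|_2\},
\end{equation}
which exceeds $R$. Theorem \ref{thm:exclusion} with $W=W_r$ excludes all such $x$, with the stated probability.
\endproof

\vskip0.3cm
\noindent{\bf Proof of Corollary \ref{cor:LM}.}\ \ Choose $Q\leq c_0/2$ so small that $c_0^2/2Q^2\geq\beta$, and that $c_0^2N\geq\beta\log N$ whenever $N\geq1/2Q^2$. Then $\zeta\leq c_0/\sigma$, and Theorem B applies.

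If $W_r$ is empty, then $T\subset rB_2^n$ and the conclusion of Theorem B always holds. Otherwise $\ell(W_r)^2\geq2/\pi>1/2$, and the first inequality in \eqref{eq:width} gives
\[
N\geq\frac1{2Q^2}\qquad\mbox{and}\qquad\frac{NR^2}{\sigma^2}\geq\frac{\log N}{2Q^2}.
\]
So the conclusion fails with probability at most $2N^{-\beta}$. When it holds, the smaller of the norms $\|\hat x\pm x_0\|_2$ is at most $2\max\{r^*,s^*\}$. If in addition $\|x_0\|_2\leq v^*$, the larger is at most $2r+2\|x_0\|_2\leq4\max\{r^*,v^*\}$.

It remains to identify these maxima. The last two conditions in \eqref{eq:conditions} have the form $\omega(s)\leq Q\sqrt N(s/\theta)^j$, with $j=1$, $\theta=\tau/\|x_0\|_2\in(0,\infty]$ and with $j=2$, $\theta=\sqrt\tau$. Such a condition holds for $s>\max\{r^*,\theta\}$ and fails for $s<\min\{r^*,\theta\}$. Hence $s^*$ lies between $r^*$ and $\tau/\|x_0\|_2$, and $v^*$ lies between $r^*$ and $\sqrt\tau$. This gives the four cases. Finally, if $\|x_0\|_2\leq v^*$ and $\tau>(r^*)^2$, then $\|x_0\|_2r^*\leq\sqrt\tau\,r^*<\tau$, which proves the last assertion.
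\endproof

\section{Examples}

The first example shows the effect of removing the logarithm. The second shows that the correction in part 2 of Corollary \ref{cor:LM} is needed.

\subsection{Sparse vectors}

Let $T$ be the set of $d$-sparse vectors and let $W$ be the set of $2d$-sparse unit vectors. Then $u_x,v_x\in W$ for all $x\in T\setminus\{\pm x_0\}$, and it is well known that $\ell(W)\leq k=C\sqrt{d\log(en/d)}$ for an absolute constant $C$ (see, e.g., \cite{EM}). If $N\geq k^2/c^2$, Theorem \ref{thm:exclusion} applies with $R=\sigma k/(c\sqrt N)$. With probability at least $1-2e^{-k^2/4}$,
\[
\|\hat x-x_0\|_2\|\hat x+x_0\|_2\leq R\lesssim_{L,\kappa_0}\sigma\sqrt{\frac{d\log(en/d)}{N}}.
\]
By \eqref{eq:geometry}, which is valid for every $x$, the distance from $\hat x$ to $\{x_0,-x_0\}$ is then at most $\min\{R/\|x_0\|_2,\sqrt R\}$. These are the rates of \cite[Section 6.1]{LM} without the factor $\sqrt{\log N}$.

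\subsection{The Euclidean ball}\label{sec:ball}

Let $T=B_2^n$, let $a$ and $w$ be gaussian, and fix $n>N$ with $N$ large. Take $\|x_0\|_2=\sigma^2$ and $\zeta=c_1/(\sigma\sqrt{\log N})$ for any constant $c_1>0$, and let $\sigma\to0$. For small $\sigma$,
\[
v_N^*(\zeta)=\Big(\frac{\ell(B_2^n)}{\zeta\sqrt N}\Big)^{1/2},
\]
which is a fixed multiple of $\sqrt\sigma$. Thus $\|x_0\|_2\leq v_N^*(\zeta)$, while $\sigma/\|x_0\|_2\to\infty$ and $N\zeta^2v_N^*(\zeta)^2\to\infty$. Whatever its constants, part 2 of \cite[Theorem B]{LM} would therefore give an error of order $\sqrt\sigma$ with high probability.

However, there is a non-zero vector orthogonal to $a_1,\ldots,a_N$, and adding a multiple of it to $x$ does not change the empirical risk. For every sample there is thus an empirical minimizer of norm $1$, and its distance to $\pm x_0$ is at least $1-\sigma^2$. So the term $r_N^*(Q)$ cannot be dropped in this range.

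\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AV} P. Abdalla and R. Vershynin. On the dimension-free concentration of simple tensors via matrix deviation. {\it J. Theoret. Probab.} 39, 2026. arXiv:2506.09333.

\bibitem{BT} B. Bercu and A. Touati. Exponential inequalities for self-normalized martingales with applications. {\it Ann. Appl. Probab.} 18:1848--1869, 2008.

\bibitem{CN} J. Chen and M. K. Ng. Error bound of empirical $\ell_2$ risk minimization for noisy standard and generalized phase retrieval problems. arXiv:2205.13827, 2022.

\bibitem{Del} B. Delyon. Exponential inequalities for sums of weakly dependent variables. {\it Electron. J. Probab.} 14:752--779, 2009.

\bibitem{Dir} S. Dirksen. Tail bounds via generic chaining. {\it Electron. J. Probab.} 20, no. 53, 2015.

\bibitem{EM} Y. C. Eldar and S. Mendelson. Phase retrieval: stability and recovery guarantees. {\it Appl. Comput. Harmon. Anal.} 36:473--494, 2014.

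\bibitem{HLN} G. Huang, S. Li and D. Needell. Stable phase retrieval: optimal rates in Poisson and heavy-tailed models. arXiv:2510.00551, 2025.

\bibitem{JLPY} H. Jeong, X. Li, Y. Plan and \"O. Y{\i}lmaz. Sub-Gaussian matrices on sets: optimal tail dependence and applications. {\it Comm. Pure Appl. Math.} 75:1713--1754, 2022.

\bibitem{LM} G. Lecu\'e and S. Mendelson. Minimax rate of convergence and the performance of ERM in phase recovery. arXiv:1311.5024, 2013. Journal version: {\it Electron. J. Probab.} 20, no. 57, 2015.

\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In {\it Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, Springer, 2017. Numbering as in arXiv:1603.00897.

\bibitem{Men} S. Mendelson. Upper bounds on product and multiplier empirical processes. {\it Stochastic Process. Appl.} 126:3652--3680, 2016.

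\bibitem{Sch} G. Schechtman. Two observations regarding embedding subsets of Euclidean spaces in normed spaces. {\it Adv. Math.} 200:125--135, 2006.

\bibitem{Tal} M. Talagrand. Regularity of Gaussian processes. {\it Acta Math.} 159:99--149, 1987.

\bibitem{Ver} R. Vershynin. {\it High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}
\end{footnotesize}

\end{document}
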